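# A short proof that the Russell cubic has Makar-Limanov invariant $k[x]$, over every field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof that the AK (Makar-Limanov) invariant of $x+x^2y+z^2+t^3=0$ is $k[x]$ over any field $k$. After a single degeneration, a parity argument reduces the problem to two elementary facts about $P^2+Q^3$ for polynomials $P,Q$ in one variable. The proof is the same in all characteristics.

## 1. Introduction

Let $k$ be a field and $C$ a $k$-algebra that is a domain. An *exponential map* on $C$ is a $k$-algebra homomorphism $\varphi:C\to C[U]$ such that, for each $f\in C$, the polynomial $F=\varphi(f)$ satisfies $F(0)=f$ and

$$(\varphi_VF)(U)=F(U+V). \tag{1}$$

Here $\varphi_V:C[U]\to C[U,V]$ applies $\varphi$, written in the variable $V$, to the coefficients. Exponential maps correspond to actions of the additive group on $\operatorname{Spec}C$.

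Put $\deg_\varphi f=\deg_U\varphi(f)$. The ring of *invariants* is $C^\varphi=\{f:\varphi(f)=f\}$, and $\varphi$ is *nontrivial* if $C^\varphi\ne C$. The intersection of all the rings $C^\varphi$ is denoted $\operatorname{AK}(C)$.

**Theorem.** *Let $k$ be any field and $R=k[x,y,z,t]/(x+x^2y+z^2+t^3)$. Then $\operatorname{AK}(R)=k[x]$. In particular, $R$ is not a polynomial ring over $k$.*

The last assertion follows because translations of the variables show that a polynomial ring has AK invariant $k$.

### Earlier proofs

Makar-Limanov [10] proved the theorem over $\mathbb C$. His approach was simplified by Derksen [3] and again by Makar-Limanov [11]. Crachiola [1] proved the theorem over algebraically closed fields of any characteristic, and deduced the last assertion for all fields. Larger families of hypersurfaces are treated by Gupta [7] and Ghosh–Gupta [6].

The simplest proofs I know all degenerate $R$ to $x^2y+z^2+t^3=0$. The main difficulty is then to exclude actions that fix $y$. There are two approaches.

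* **The algebraic approach** [1, 11]. In the characteristic-free version [1], one degenerates a second time, factors a weighted homogeneous invariant over an algebraically closed field, and excludes each possible factor. This requires knowing that three curves over function fields are not affine lines. A further argument with transcendence degrees shows that $x$ is invariant. As noted in [1], the shortcut used in [11] fails in characteristics 2 and 3.
* **Hedén's geometric approach** [8], over $\mathbb C$. This needs only one degeneration. It then uses the quotient of a normal surface by the additive group, the involution $x\mapsto -x$, the absence of nonconstant maps from a line to an elliptic curve, and Zariski's main theorem.

### What is new

The contribution is the proof of the main step, Proposition 3. If a homogeneous action fixes $y$ but not $x$, we show that $z$ and $t$ are polynomials in $w=x^2$ over the field of invariants. The defining equation becomes $P(w)^2+Q(w)^3=cw$, which one differentiation rules out.

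This removes the second degeneration, the factorization with its cases, and the transcendence degree argument from the first approach. It removes all the geometry, and the restriction on the field, from the second. Nothing beyond basic algebra is assumed: even the standard facts on exponential maps are proved below.

The surrounding ideas are known. The degeneration is Makar-Limanov's, and its version for exponential maps is due to Derksen, Hadas and Makar-Limanov [4]. The sign argument in Step 3 of Section 4 follows [8]. Our parity argument is a characteristic-free relative of Hedén's use of the involution, and of the work of Freudenburg and Moser-Jauslin [5] on rings with a root adjoined in characteristic zero.

## 2. Two elementary lemmas

The first lemma is standard. The division argument for (c) is Tanimoto's, as presented in [9, §1].

**Lemma 1.** *Let $\varphi$ be an exponential map on a domain $C$, and let $K=\operatorname{Frac}(C^\varphi)$.*

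*(a) Every divisor of a nonzero invariant is invariant.*

*(b) For $f\neq0$, the leading coefficient of $\varphi(f)$ is invariant.*

*(c) If $s\in C$ has the least positive $\varphi$-degree, then $s$ is transcendental over $K$ and $C\subseteq K[s]$.*

*Proof.* Part (a) holds because degrees add. For (b), compare the leading coefficients with respect to $U$ in (1).

For (c), invert the nonzero invariants. This does not change the set of degrees, so we may assume $C^\varphi=K$. By (b), the leading coefficient of $\varphi(s)$ is now a unit. Given $f\ne0$, divide in $C[U]$:

$$\varphi(f)=F_1\,\varphi(s)+F_0,\qquad \deg_U F_0<\deg_\varphi s.$$

As functions of $F$, the two sides of (1) are ring homomorphisms $C[U]\to C[V][U]$ that preserve $U$-degree. They agree on $\varphi(f)$ and $\varphi(s)$. By uniqueness of division with remainder, they agree on $F_1$ and $F_0$. Putting $U=0$ in (1) then gives $F_i=\varphi(f_i)$, where $f_i=F_i(0)$.

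Thus $f=f_1s+f_0$, with $\deg_\varphi f_1<\deg_\varphi f$, and $f_0\in K$ by the choice of $s$. Induction gives $f\in K[s]$. The powers of $s$ have distinct degrees, so they are linearly independent over $K$. ∎

In characteristic zero, part (a) of the next lemma is a special case of Davenport's inequality [2].

**Lemma 2.** *Let $K$ be any field, let $P,Q$ lie in the polynomial ring $K[w]$, and put $H=P^2+Q^3$. Neither of the following can occur:*

*(a) $H=cw$ with $c\in K^*$;*

*(b) $H\in K$ and $K[P,Q]=K[w]$.*

*Proof.* In either case $P,Q$ are not both constant and $\deg H\le1$. So the leading terms of $P^2$ and $Q^3$ cancel, and $\deg P=3m$, $\deg Q=2m$ for some integer $m\ge1$.

(a) We have

$$P\,(2P'Q-3PQ')=H'Q-3HQ'=c\,(Q-3wQ').$$

The right side is a multiple of $P$ of degree less than $\deg P$, so it vanishes. Hence $w\mid Q$. Then $w$ divides $P^2=cw-Q^3$, so $w\mid P$. Therefore $w^2$ divides $P^2+Q^3=cw$, which is false.

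(b) Since $P^2\in K[Q]$, the ring $K[P,Q]$ is spanned by the elements $Q^i$ and $PQ^i$ with $i\ge0$. Their degrees $2im$ and $(2i+3)m$ are pairwise distinct, and none equals $1$. So $w\notin K[P,Q]$. ∎

## 3. The main step

Put $h=z^2+t^3$ and $L=k[x,x^{-1},z,t]$. Grade $L$ by the exponent of $x$, which we call the *weight*. Consider the graded subring

$$B=k[x,\eta,z,t]\subset L,\qquad \eta=-h/x^2 .$$

Since $x^i\eta^j$ has weight $i-2j$, we have:

> $(\ast)$ In $B$, a homogeneous element of odd weight is divisible by $x$, and one of negative weight is divisible by $\eta$.

Call an exponential map $\psi:B\to B[U]$ *homogeneous* if it preserves weights when $U$ is given a suitable rational weight.

**Proposition 3.** *No nontrivial homogeneous exponential map on $B$ fixes $\eta$.*

*Proof.* Suppose $\psi$ is such a map. The images of distinct homogeneous components of an element have distinct weights, so they cannot cancel. Hence the $\psi$-degree of an element is the largest $\psi$-degree of its components. It follows that $B^\psi$ is graded, and that there is a homogeneous $s\in B$ of least positive $\psi$-degree.

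Let $K=\operatorname{Frac}(B^\psi)$. By Lemma 1(c), $K[s]$ is a polynomial ring containing $B$. Thus

$$K[s]=K[x,z,t],\qquad z^2+t^3=-\eta x^2,\qquad \eta\in K^*. \tag{2}$$

If $x\in K$, this contradicts Lemma 2(b). So $x\notin K$.

By $(\ast)$ and Lemma 1(a), no nonzero homogeneous invariant has odd weight. Therefore

$$K\subseteq E:=k(x^2,z,t).$$

Since $x\in K[s]$ and $x\notin E$, we have $s\notin E$. So $s$ has odd weight, and $x$ divides $s$ by $(\ast)$. As a nonconstant divisor of $s$ in $K[s]$, the element $x$ lies in $K^*s$. Hence $K[s]=K[x]$.

Write $z=P(x^2)+xP_1(x^2)$ with polynomials $P,P_1$ over $K$. The elements $z$, $P(x^2)$, $P_1(x^2)$ lie in $E$ and $x$ does not, so $z=P(x^2)$. Likewise $t=Q(x^2)$ for a polynomial $Q$ over $K$. The element $w=x^2$ is transcendental over $K$, and (2) gives

$$P(w)^2+Q(w)^3=-\eta\,w .$$

This contradicts Lemma 2(a). ∎

## 4. Proof of the theorem

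The defining polynomial of $R$ is linear in $y$ with coprime coefficients. So $R$ is a domain, and $R\subset R[x^{-1}]=L$ with $y=-(h+x)/x^2$.

For $0\ne f\in L$, let $v(f)$ be the least weight occurring in $f$. The component of that weight is the *initial form* $\bar f$. Put $v(0)=\infty$. Note that $\bar y=\eta$.

**Step 1: initial forms of $R$.** Using $x^2y=-h-x$ to lower powers of $y$, write any nonzero $f\in R$ as

$$f=\sum c_{ij}(z,t)\,x^iy^j,\qquad\text{with } i\le1\text{ or }j=0\text{ in each term}. \tag{3}$$

The integers $i-2j$ attached to these pairs $(i,j)$ are distinct. So $v(f)$ is the least value of $i-2j$ among the nonzero terms, and $\bar f=c_{ij}x^i\eta^j$ for the corresponding pair. Consequently the initial forms of elements of $R$ span $B$, and $v(f)\ge1$ implies $f\in xR$.

**Step 2: degeneration.** Let $\varphi$ be a nontrivial exponential map on $R$, and write $\varphi(f)=\sum_n D_n(f)U^n$. Put

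$$\rho=\max\left\{\frac{v(g)-v(D_ng)}{n}\ :\ g\in\{x,y,z,t\},\ n\ge1,\ D_ng\ne0\right\}.$$

This is a maximum over a finite nonempty set. Give $U$ and $V$ weight $\rho$, and extend $v$ accordingly to $L[U,V]$. Then $v(\varphi(g))\ge v(g)$ for the four generators $g$. Applying this term by term in (3) gives

$$v(\varphi(f))\ge v(f)\qquad\text{for all } f\in R. \tag{4}$$

Filter $R$, $R[U]$ and $R[U,V]$ by $v$. By Step 1, taking initial forms identifies their associated graded rings with $B$, $B[U]$ and $B[U,V]$. By (4), $\varphi$ induces a weight-preserving homomorphism $\psi:B\to B[U]$. Explicitly, $\psi(\bar f)$ is the component of $\varphi(f)$ of weight $v(f)$.

The two axioms for $\varphi$ are identities between composites of $\varphi$, $\varphi_V$ and the substitutions $U\mapsto0$ and $U\mapsto U+V$. All these maps respect the filtrations, and they induce $\psi$, $\psi_V$ and the same substitutions. So $\psi$ is a homogeneous exponential map. It is nontrivial: if $(g,n)$ attains the maximum defining $\rho$, then $U^n$ occurs in $\psi(\bar g)$.

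**Step 3: $\varphi$ fixes $x$.** By Proposition 3, $\eta$ is not $\psi$-invariant, so $\psi(\eta)$ has leading term $bU^d$ with $d\ge1$. The coefficient $b$ is homogeneous of weight $-2-d\rho$. It is $\psi$-invariant by Lemma 1(b), so it is not divisible by $\eta$, by Lemma 1(a). Now $(\ast)$ gives $-2-d\rho\ge0$. Hence $\rho<0$.

Let $aU^e$, with $e\ge0$, be the leading term of $\varphi(x)$. By (4), $v(a)\ge1-e\rho\ge1$, so $x$ divides $a$ in $R$ by Step 1. Since $a$ is a nonzero $\varphi$-invariant, Lemma 1(a) shows that $x$ is $\varphi$-invariant. This proves $k[x]\subseteq\operatorname{AK}(R)$.

**Step 4: the reverse inclusion.** Consider two exponential maps on $L$: the map $z\mapsto z+x^2U$ fixing $x,t$, and the map $t\mapsto t+x^2U$ fixing $x,z$. Each changes $h$ by an element of $x^2k[x,z,t,U]$. So each sends $y$ into $R[U]$ and restricts to an exponential map on $R$.

Their degree functions are $\deg_z$ and $\deg_t$. Hence any nonzero $f\in\operatorname{AK}(R)$ lies in $k[x,x^{-1}]$, and $\bar f$ is a unit of $L$. Since $\eta$ is not a unit of $L$, it does not divide $\bar f$. By $(\ast)$, $v(f)\ge0$, and so $f\in k[x]$. ∎

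**Remark.** The proof also gives the inclusion $R^\varphi\subseteq k[x,z,t]$ for every nontrivial $\varphi$, known from [3, 1]. If an invariant $f$ had $v(f)<0$, then $\bar f$ would be a nonzero $\psi$-invariant divisible by $\eta$. This is impossible by Lemma 1(a) and Proposition 3.
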